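\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\S{\mathfrak{S}}
\def\z{\mathbf{z}}
\def\hwk{\widehat{W^K}}
\def\twk{\widetilde{W^K}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\plat}{plat}

\begin{document}

\title[Gamma vectors of partitioned permutohedra via words]{Gamma vectors of partitioned permutohedra via words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Horiguchi, Masuda, Sato, Shareshian and Song for the $\gamma$-vector of a partitioned permutohedron, starting from the definition of the polytope. Both sides of the formula are sums over words, and cutting a word at its largest letters shows that they satisfy the same recurrence. We also explain how this recurrence yields an identity of Gessel.
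\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Partitioned permutohedra were introduced by Horiguchi, Masuda, Shareshian and Song in \cite{HMSS}, and their $\gamma$-vectors were determined by the same authors and Sato in \cite{HMSSS}. In this note we prove the main theorem of \cite{HMSSS} by counting faces directly.

Let $p_1<\cdots<p_n$ be real numbers. The {\it permutohedron} $P_n\subset\R^n$ is the polytope whose vertices are the $n!$ rearrangements of $(p_1,\ldots,p_n)$. Each subset $K\subseteq[n-1]$ determines a {\it partitioned permutohedron}
$$
P_n(K)\coloneqq\{x\in P_n\mid x_k\leq x_{k+1}\text{ for all }k\in K\}.
$$
Its {\it $h$-polynomial} is
$$
h_{P_n(K)}(t)\coloneqq\sum_F(t-1)^{\dim F},
$$
where $F$ runs through the nonempty faces, including $P_n(K)$ itself.

Let $W^K$ be the set of $w\in\S_n$ in whose one-line notation $k$ stands to the left of $k+1$ for every $k\in K$. These are the shortest coset representatives for the subgroup $W_K$ generated by the transpositions $(k,k+1)$ with $k\in K$. Among the elements of $W^K$ with no double descent, those with no initial descent form the set $\twk$, and those with no final descent form the set $\hwk$. (The terminology is recalled in Section~\ref{prelim}.)

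\begin{theorem}[{\cite[Theorem 3.2]{HMSSS}}]\label{main}
For every $n\geq1$ and every $K\subseteq[n-1]$,
$$
h_{P_n(K)}(t)=\sum_{j=0}^{\lfloor\frac{n-1}{2}\rfloor}\gamma_{n,j,K}\,t^j(1+t)^{n-1-2j},
$$
where
$$
\gamma_{n,j,K}=|\{w\in\twk\mid\des(w)=j\}|=|\{w\in\hwk\mid\des(w)=j\}|.
$$
\end{theorem}

\begin{remark}
The case $K=\emptyset$ is the expansion of the Eulerian polynomial due to Foata and Sch\"utzenberger \cite{FS}. As observed in \cite{HMSSS}, the theorem verifies Gal's conjecture \cite{Gal} for the simple flag polytopes $P_n(K)$.
\end{remark}

Two proofs of Theorem~\ref{main} appear in \cite{HMSSS}. The first starts from a formula for $h_{P_n(K)}(t)$ that was deduced in \cite[Proposition 7.4]{HMSS} from the cohomology of toric and Hessenberg varieties. It then combines the valley hopping of Foata and Strehl \cite{FSt} with a correcting operator, which is shown by case analysis to preserve the number of descents and to be invertible. The second uses \cite[Theorem 1.1]{HMSS} to identify $h_{P_n(K)}(t)$ with the Hilbert series of the $W_K$-invariants in the cohomology of the permutohedral variety. It then applies the equivariant $\gamma$-expansion given by Athanasiadis \cite[Corollary 2.41]{Ath}, which rests on an identity of Gessel. The equivariant expansion also follows from Liao's work \cite{Liao} on Chow rings of matroids.

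The proof below uses none of these results. Its only geometric input is the description of the faces of $P_n$. In Section~\ref{faces} we write $h_{P_n(K)}(t)$ as a sum over words. In Section~\ref{cutting} we compare this sum with the one in Theorem~\ref{main}, and the comparison comes down to the factorization
\begin{equation}\label{factor}
(1+tY)(1+Y)=1+(1+t)Y+tY^2.
\end{equation}
The theorem is deduced in Section~\ref{proof}. Section~\ref{relation}, which is not needed for the proof, relates the argument to Gessel's identity and to other earlier work on words.

\section{Preliminaries}\label{prelim}

Everything in this section is standard.

\subsection{Words and descents}
Let $v=v(1)\cdots v(n)$ be a word in the positive integers. A position $i\in[n-1]$ is an {\it ascent}, a {\it plateau} or a {\it descent} of $v$ according as $v(i)$ is less than, equal to or greater than $v(i+1)$. These positions are counted by $\asc(v)$, $\plat(v)$ and $\des(v)$, respectively. We picture position $i$ as the gap between $v(i)$ and $v(i+1)$. A descent is {\it initial} if $i=1$ and {\it final} if $i=n-1$. Two descents in consecutive positions form a {\it double descent}.

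For a sequence $\mu=(\mu_1,\ldots,\mu_m)$ of non-negative integers, not all zero, $M(\mu)$ denotes the set of words over $[m]$ in which each $i$ occurs exactly $\mu_i$ times.

\subsection{Coset representatives as words}\label{standard}
The orbits of $W_K$ on $[n]$ are intervals $O_1,\ldots,O_m$, which we list from left to right. Put $\mu(K)\coloneqq(|O_1|,\ldots,|O_m|)$. Replacing every letter of $O_i$ by $i$, for each $i$, gives a bijection
$$
W^K\to M(\mu(K)),\qquad w\mapsto\overline w.
$$
Its inverse is standardization (used also in \cite[Section 9]{HMSSS}), which replaces the copies of $i$, from left to right, by the elements of $O_i$ in increasing order. Hence $w$ and $\overline w$ have the same descents, and $i$ is a plateau of $\overline w$ if and only if $(w(i),w(i+1))=(k,k+1)$ for some $k\in K$.

\subsection{Faces of the permutohedron}
The nonempty faces of $P_n$ correspond bijectively to the ordered set partitions $B=(B_1,\ldots,B_r)$ of $[n]$ (see for example \cite[Section 2]{Post}). The vertices of the face $F_B$ are obtained by placing the $|B_1|$ smallest of the $p_i$ in the coordinates indexed by $B_1$, in any order, the next $|B_2|$ in the coordinates indexed by $B_2$, and so on. Thus $F_B$ is a product of $r$ permutohedra and has dimension $n-r$. Writing $e_1,\ldots,e_n$ for the standard basis of $\R^n$, we read off two facts.
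\begin{itemize}
\item[(A)] If the block of $i$ precedes the block of $j$, then $x_i<x_j$ everywhere on $F_B$.
\item[(B)] If $i$ and $j$ share a block, then $e_j-e_i$ is parallel to $F_B$, and $x_i=x_j$ at the barycenter of $F_B$.
\end{itemize}
We write $F_B^\circ$ for the relative interior of $F_B$.

\section{Counting faces}\label{faces}

For $J\subseteq K$, set
$$
C_J\coloneqq\{x\in\R^n\mid x_k=x_{k+1}\text{ for }k\in J,\ \ x_k<x_{k+1}\text{ for }k\in K\setminus J\}.
$$
Two points of a polytope lie in the relative interior of the same face exactly when the same defining inequalities are tight at both. So the relative interiors of the nonempty faces of $P_n(K)$ are the nonempty sets among the pairwise disjoint sets $F_B^\circ\cap C_J$.

The next lemma extends to all faces the observation, made in \cite[Section 4]{HMSS}, that the hyperplane $x_k=x_{k+1}$ either bisects or misses each facet of $P_n$.

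\begin{lemma}\label{facelemma}
Let $B=(B_1,\ldots,B_r)$. The set $F_B^\circ\cap C_J$ is nonempty if and only if
\begin{itemize}
\item[(i)] for no $k\in K$ does the block of $k+1$ precede the block of $k$, and
\item[(ii)] for every $k\in J$, the numbers $k$ and $k+1$ share a block.
\end{itemize}
In that case its dimension is $n-r-|J|$.
\end{lemma}

\begin{proof}
Both conditions are necessary by (A). Assume that they hold, and let $K'\supseteq J$ be the set of $k\in K$ such that $k$ and $k+1$ share a block. For $k\in K\setminus K'$, the inequality $x_k<x_{k+1}$ holds on all of $F_B$ by (i) and (A). The vectors $e_{k+1}-e_k$ ($k\in K'$) are linearly independent. So, by (B), the functions $x_{k+1}-x_k$ ($k\in K'$) are part of a system of affine coordinates on the affine hull of $F_B$, with origin at the barycenter. On $F_B$, membership in $C_J$ says that the coordinates indexed by $J$ vanish and those indexed by $K'\setminus J$ are positive. Since $F_B^\circ$ is an open neighborhood of the origin, these conditions define a nonempty subset of $F_B^\circ$ of codimension $|J|$.
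\end{proof}

For a nonempty word $v$, define
$$
a(v)\coloneqq t^{\asc(v)}(1+t)^{\plat(v)}.
$$

\begin{proposition}\label{hwords}
For every $K\subseteq[n-1]$,
$$
h_{P_n(K)}(t)=\sum_{v\in M(\mu(K))}a(v).
$$
\end{proposition}

\begin{proof}
Given $(B,J)$ satisfying (i) and (ii), write down $B_1,\ldots,B_r$, each in increasing order, with bars between the blocks. Then put an equals sign between $k$ and $k+1$ for each $k\in J$. By Lemma~\ref{facelemma} and Section~\ref{standard}, this identifies the nonempty faces of $P_n(K)$ with the permutations $w\in W^K$ whose $n-1$ gaps are filled according to the following rules:
\begin{itemize}
\item a descent of $\overline w$ holds a bar;
\item an ascent of $\overline w$ holds a bar or is blank;
\item a plateau of $\overline w$ holds a bar, holds an equals sign, or is blank.
\end{itemize}
The dimension $(n-1)-(r-1)-|J|$ of the face is the number of blanks. We therefore give each blank the weight $t-1$ and sum over the fillings of a fixed $w$. Each descent contributes a factor $1$, each ascent $1+(t-1)=t$, and each plateau $2+(t-1)=1+t$. The product is $a(\overline w)$.
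\end{proof}

\begin{example}
Let $n=3$ and $K=\{1\}$, so that $W^K=\{123,132,312\}$. The five vertices of the pentagon $P_3(K)$ are the fillings without blanks,
$$
1|2|3,\qquad 1{=}2|3,\qquad 1|3|2,\qquad 3|1|2,\qquad 3|1{=}2.
$$
The words $112$, $121$ and $211$ give $h_{P_3(K)}(t)=t(1+t)+t+(1+t)=1+3t+t^2$.
\end{example}

\section{Cutting at the largest letter}\label{cutting}

Call a word {\it good} if it has no double descent and no initial descent. Equivalently, every descent is immediately preceded by an ascent or a plateau. For a word $v$ of length $n\geq1$, define
$$
g(v)\coloneqq
\begin{cases}
t^{\des(v)}(1+t)^{n-1-2\des(v)}&\text{if $v$ is good},\\
0&\text{otherwise}.
\end{cases}
$$
Thus, in a good word, each descent together with the position before it has weight $t$, and each remaining position has weight $1+t$.

\begin{proposition}\label{key}
For every $\mu$,
$$
\sum_{v\in M(\mu)}a(v)=\sum_{v\in M(\mu)}g(v).
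$$
\end{proposition}

\begin{proof}
Write $\z^v\coloneqq\prod_iz_{v(i)}$, and define formal power series in $\Z[t][[z_1,\ldots,z_m]]$ by
$$
A_m\coloneqq\sum_va(v)\z^v,\qquad G_m\coloneqq\sum_vg(v)\z^v,
$$
where $v$ runs through all nonempty words over $[m]$. It suffices to prove that $A_m=G_m$. We use induction on $m$, starting from $A_0=G_0=0$. Let $m\geq1$ and put $Y\coloneqq A_{m-1}=G_{m-1}$.

The words not containing $m$ contribute $Y$ to both series. A word containing $m$ exactly $r\geq1$ times is uniquely of the form
$$
v=u_0\,m\,u_1\,m\cdots m\,u_r,
$$
where $u_0,\ldots,u_r$ are arbitrary, possibly empty, words over $[m-1]$. We sum each of the two weights over the $u_i$.

\smallskip\noindent
\textbf{The weight $a$.} A nonempty $u_0$ is followed by an ascent, so $u_0$ contributes $1+tY$. A nonempty $u_r$ is preceded by a descent, so $u_r$ contributes $1+Y$. Each of $u_1,\ldots,u_{r-1}$ leaves a plateau if it is empty, and otherwise lies between a descent and an ascent, so it contributes $1+t+tY$. Hence
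\begin{equation}\label{recA}
A_m=Y+(1+tY)(1+Y)\sum_{r\geq1}z_m^r(1+t+tY)^{r-1}.
\end{equation}

\smallskip\noindent
\textbf{The weight $g$.} If $y$ is a nonempty word over $[m]$ and $u$ is a nonempty word over $[m-1]$, then
\begin{equation}\label{rules}
\begin{aligned}
g(m)&=1,&\qquad g(ym)&=(1+t)\,g(y),\\
g(mu)&=0,&\qquad g(ymu)&=t\,g(y)\,g(u).
\end{aligned}
\end{equation}
Indeed, the position between $y$ and $m$ is never a descent, while the position between $m$ and $u$ always is. So $mu$ is not good, $ym$ is good exactly when $y$ is, and $ymu$ is good exactly when both $y$ and $u$ are. The new position in $ym$ has weight $1+t$, and the two new positions in $ymu$ together have weight $t$.

By the four rules in \eqref{rules}, the prefix $u_0\,m\,u_1$ contributes $z_m(1+(1+t)Y+tY^2)$. By the two rules on the right, appending each of $m\,u_2,\ldots,m\,u_r$ in turn multiplies the sum by $z_m(1+t+tY)$. Hence
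\begin{equation}\label{recG}
G_m=Y+\big(1+(1+t)Y+tY^2\big)\sum_{r\geq1}z_m^r(1+t+tY)^{r-1}.
\end{equation}

The right-hand sides of \eqref{recA} and \eqref{recG} are equal by \eqref{factor}.
\end{proof}

\begin{example}
For $\mu=(2,2)$ the weights are as follows.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
v&1122&1212&1221&2112&2121&2211\\ \hline
a(v)&t(1+t)^2&t^2&t(1+t)&t(1+t)&t&(1+t)^2\\ \hline
g(v)&(1+t)^3&t(1+t)&t(1+t)&0&0&t(1+t)\\ \hline
\end{array}
$$
Both rows sum to $(1+t)^3+3t(1+t)$, which is the $h$-polynomial of $P_4(\{1,3\})$.
\end{example}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $\mu=\mu(K)=(\mu_1,\ldots,\mu_m)$. Since the bijection $w\mapsto\overline w$ preserves descent sets, Propositions~\ref{hwords} and~\ref{key} give
$$
h_{P_n(K)}(t)=\sum_{v\in M(\mu)}a(v)=\sum_{v\in M(\mu)}g(v)=\sum_{w\in\twk}t^{\des(w)}(1+t)^{n-1-2\des(w)}.
$$

Next, set $v^\ast(i)\coloneqq m+1-v(n+1-i)$. The map $v\mapsto v^\ast$ is a bijection from $M(\mu)$ to $M(\mu_m,\ldots,\mu_1)$, and position $i$ of $v$ has the same type (ascent, plateau or descent) as position $n-i$ of $v^\ast$. Therefore $a(v^\ast)=a(v)$ and $\des(v^\ast)=\des(v)$, and $v^\ast$ is good exactly when $v$ has no double descent and no final descent. Applying Proposition~\ref{key} to $(\mu_m,\ldots,\mu_1)$, we obtain
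$$
h_{P_n(K)}(t)=\sum_{v\in M(\mu)}a(v^\ast)=\sum_{v\in M(\mu)}g(v^\ast)=\sum_{w\in\hwk}t^{\des(w)}(1+t)^{n-1-2\des(w)}.
$$
The polynomials $t^j(1+t)^{n-1-2j}$ are linearly independent, so the two expansions have the same coefficients. \qed

\section{A relation between the proof and Gessel's identity}\label{relation}

The statement of Proposition~\ref{key} can also be assembled from earlier results, as we now explain. Put $H(s)\coloneqq\prod_{i=1}^m(1-sz_i)^{-1}$. An unpublished identity of Gessel, recorded in \cite[Theorem 7.3]{SW1} and \cite[Theorem 3.1]{SW2}, says that
\begin{equation}\label{gessel}
1+G_m=\frac{(1-t)H(1)}{H(t)-tH(1)}.
\end{equation}
(It is stated there with final descents in place of initial ones. The right-hand side is symmetric in the $z_i$, so the two forms are equivalent via $v\mapsto v^\ast$.) On the other hand, up to reversal of words, $A_m$ enumerates the {\it banners} of Shareshian and Wachs, and it follows from \cite[Theorem 1.2 and Section 3]{SW1} that $1+A_m$ has the same closed form.

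The point of Section~\ref{cutting} is that the two series can be compared without evaluating either. If one does want \eqref{gessel}, it follows from the common recurrence. With $Y=G_{m-1}$ and $D=1-z_m(1+t+tY)$, summing the geometric series gives
$$
1+G_m=\frac{(1+Y)(1-tz_m)}{D},\qquad 1+tG_m=\frac{(1+tY)(1-z_m)}{D}.
$$
By induction, $(1+tG_m)/(1+G_m)=H(t)/H(1)$, and this is equivalent to \eqref{gessel}.

\begin{remark}
Decomposing at the largest letter is a classical device. For permutations it underlies the action of Foata and Strehl \cite{FSt}, and it is applied to Smirnov words in \cite{INV}, for example. The joint distribution of ascents, descents and plateaus on $M(\mu)$ was shown to be partially $\gamma$-positive by Lin, Ma and Zhang \cite{LMZ} by means of a group action, extending a result of Linusson, Shareshian and Wachs \cite{LSW}. Combined with Proposition~\ref{hwords}, their theorem gives another proof that the numbers $\gamma_{n,j,K}$ are non-negative.
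\end{remark}

\begin{thebibliography}{99}

\bibitem{Ath}
C.~A. Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. \textbf{77} (2018), Art. B77i.

\bibitem{FS}
D. Foata and M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, 1970.

\bibitem{FSt}
D. Foata and V. Strehl, \emph{Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers}, Math. Z. \textbf{137} (1974), 257--264.

\bibitem{Gal}
\'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

\bibitem{HMSSS}
T. Horiguchi, M. Masuda, T. Sato, J. Shareshian and J. Song, \emph{Gamma vectors of partitioned permutohedra}, arXiv:2405.09242.

\bibitem{HMSS}
T. Horiguchi, M. Masuda, J. Shareshian and J. Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, arXiv:2105.05453.

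\bibitem{INV}
A. Iraci, P. Nadeau and A. Vanden Wyngaerd, \emph{Smirnov words and the Delta conjectures}, arXiv:2312.03956.

\bibitem{Liao}
H.-C. Liao, \emph{Equivariant gamma-positivity of matroid Chow rings}, arXiv:2408.00745.

\bibitem{LMZ}
Z. Lin, J. Ma and P.~B. Zhang, \emph{Statistics on multipermutations and partial $\gamma$-positivity}, J. Combin. Theory Ser. A \textbf{183} (2021), 105488.

\bibitem{LSW}
S. Linusson, J. Shareshian and M.~L. Wachs, \emph{Rees products and lexicographic shellability}, J. Comb. \textbf{3} (2012), 243--276.

\bibitem{Post}
A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{SW1}
J. Shareshian and M.~L. Wachs, \emph{Eulerian quasisymmetric functions}, Adv. Math. \textbf{225} (2010), 2921--2966.

\bibitem{SW2}
J. Shareshian and M.~L. Wachs, \emph{Gamma-positivity of variations of Eulerian polynomials}, J. Comb. \textbf{11} (2020), 1--33.

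\end{thebibliography}

\end{document}
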